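\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb CP}
\newcommand{\OSU}{\varOmega^{SU}}
\newcommand{\OU}{\varOmega^{U}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Calabi--Yau generators in $SU$-bordism]{Integral and connected Calabi--Yau generators in $SU$-bordism}
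\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limonchenko, L\"u and Panov proved that Calabi--Yau hypersurfaces generate the ring $\OSU[\frac12]$. We show that projective Calabi--Yau manifolds generate the whole even part of $\OSU$, without inverting~$2$. Moreover, every class of odd complex dimension contains a (possibly disconnected) Calabi--Yau manifold. In complex dimension $2m$ this holds after adding a multiple of $[K3]^m$. A class and its negative both contain Calabi--Yau manifolds if and only if their Pontryagin numbers vanish. We also construct, in each complex dimension $n\ge2$, a connected and simply connected Calabi--Yau manifold which is a polynomial generator of $\OSU[\frac12]$.
\end{abstract}

\maketitle

\section{Preliminaries: $SU$-bordism and anticanonical hypersurfaces}

An \emph{$SU$-manifold} is a closed stably complex manifold $M$ with a trivialisation of the determinant of its stable tangent bundle $\cT M$. We write $\OU$ and $\OSU$ for the bordism rings of stably complex manifolds and of $SU$-manifolds. They are graded by real dimension; the dimension of a variety is always complex. Evaluation on the fundamental class is denoted by $\int_M$. A divisor, its line bundle and its cohomology class are denoted by the same letter and written additively.

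As in~\cite{llp}, a \emph{Calabi--Yau manifold} is a compact K\"ahler manifold whose integral first Chern class is zero. We equip it with an $SU$-structure, and we allow it to be disconnected unless the contrary is stated. All the examples below are smooth projective varieties with the $SU$-structure given by a holomorphic volume form. The classes of such $n$-folds form an additive monoid $\cC_n\subset\OSU_{2n}$, and $\cC_p\cdot\cC_q\subset\cC_{p+q}$.

Let $s_n(\xi)$ be the sum of the $n$th powers of the Chern roots of a bundle~$\xi$. The \emph{$s$-number} of $M^{2n}$ is $s_n(M)=\int_Ms_n(\cT M)$; it vanishes on decomposable classes. Put $m_i=p$ if $i+1$ is a power of a prime $p$, and $m_i=1$ otherwise. Thus $m_{N-1}=\gcd_{0<i<N}\binom Ni$.

\begin{theorem}[Novikov \cite{novi}, see also \cite{clp}]\label{novikov}
We have $\OSU[\frac12]\cong\Z[\frac12][y_n\colon n\ge2]$ with $\deg y_n=2n$. An $SU$-manifold $M^{2n}$ can be taken for $y_n$ if and only if $s_n(M)=\pm m_nm_{n-1}$ up to a power of~$2$.
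\end{theorem}

The integral structure is described by means of the operator $\partial\colon\OU_{2n+2}\to\OU_{2n}$, which takes a manifold to a submanifold dual to its first Chern class. Let $\cW\subset\OU$ be the group of classes whose Chern numbers divisible by $c_1^2$ all vanish. Let $S\subset\cW$ be the image of $\OSU$, and let $\theta\in\OSU_1$ be the class of the circle with its invariant framing.

\begin{theorem}[Conner--Floyd \cite{cf}, Stong \cite{ston}, see {\cite[Part~I]{clp}}]\label{structure}\
\begin{itemize}
\item[(a)] The kernel of $\OSU\to S$ is the torsion subgroup. Its even-dimensional part is $\bigoplus_k\theta^2\cdot\OSU_{8k}$.
\item[(b)] There is a product on $\cW$, extending that of $S$, for which $\cW=\Z[x_1,x_3,x_4,\ldots]$, $\deg x_i=2i$, and
\[
 \partial x_1=2,\quad \partial x_{2k}=x_{2k-1},\quad
 \partial(ab)=a\,\partial b+b\,\partial a-x_1\,\partial a\,\partial b.
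\]
\item[(c)] We have $\partial^2=0$, $\partial\OU=\partial\cW$, and $H(\cW,\partial)=\Z_2[\omega_2,\omega_{4k}\colon k\ge2]$ with $\deg\omega_i=2i$. The group $S_{2n}$ consists of the cycles of $\cW_{2n}$ if $n\not\equiv2\pmod4$, and of the boundaries if $n\equiv2\pmod 4$.
\end{itemize}
\end{theorem}

In particular, the quotient ring
\begin{equation}\label{A}
 \mathcal A:=S/\partial\OU\cong\Z_2[\omega_2^2,\omega_8,\omega_{12},\ldots]
\end{equation}
is polynomial, with one generator in each real dimension $8k$, $k\ge1$.

\begin{construction}\label{antican}
Let $A$ be a smooth projective $(n+1)$-fold and $N\subset A$ a smooth anticanonical divisor. Such a divisor exists whenever $-K_A$ is globally generated. Then $N$ has a holomorphic volume form and represents $\partial[A]$. Its normal bundle is $-K_A$, so
\begin{equation}\label{sN}
 s_n(N)=I(A):=\int_A\bigl(c_1(A)s_n(\cT A)-c_1(A)^{n+1}\bigr).
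\end{equation}
For $A=\CP^{\sigma_1}\times\cdots\times\CP^{\sigma_k}$ the hypersurface is denoted by $N_\sigma$.
\end{construction}

The main theorem of~\cite{llp} says that the $N_\sigma$ generate $\OSU[\frac12]$. The generators $y_n$ are found there as linear combinations of the $N_\sigma$, with coefficients of both signs. Connected representatives are known for $n\le4$, see~\cite{llp,clp}. Zolotarev~\cite{zolo} transferred the generation theorem to algebraic cobordism, again with $2$ inverted, and Oberdieck, Song and Voisin~\cite{osv} found rational generators for the classes of hyperk\"ahler manifolds.

Construction~\ref{antican} gives zero in $\mathcal A$, so hypersurfaces alone cannot give an integral result. We obtain one in Theorem~\ref{integral}. The question of~\cite{llp}, which classes contain Calabi--Yau manifolds, is treated in Theorem~\ref{classes}, and connected generators in all dimensions are given by Theorem~\ref{connected}.

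We shall use the following standard formulae twice.

\begin{lemma}\label{blowup}
Let $\widetilde A$ be the blow-up of a smooth projective variety $A$ along the transverse intersection $Z$ of two divisors $\alpha,\beta$, and let $e$ be the exceptional divisor. Then
\[
 s_n(\cT\widetilde A)=s_n(\cT A)+e^n+(\alpha-e)^n+(\beta-e)^n-\alpha^n-\beta^n.
\]
For a polynomial $P$ with coefficients in $H^*(A)$ we have
\[
 \int_{\widetilde A}P(e)=\int_AP(0)-\int_ZP[0,\alpha,\beta],
\]
where $P[0,\alpha,\beta]=\frac{P(0)}{\alpha\beta}+\frac{P(\alpha)}{\alpha(\alpha-\beta)}+\frac{P(\beta)}{\beta(\beta-\alpha)}$, regarded as a polynomial in $\alpha,\beta$.
\end{lemma}
\begin{proof}
Put $\xi=\cO(\alpha)\oplus\cO(\beta)$. Then $\widetilde A$ is a hypersurface in the projectivisation of $\xi$, the tautological bundle restricts to $\cO(e)$, and the normal bundle is $\xi/\cO(e)$. This gives the first formula and the relation $(e-\alpha)(e-\beta)=0$. Since $e$ pushes forward to zero on $A$, the class $e^k$ with $k\ge1$ pushes forward to $-\alpha\beta\sum_{i+j=k-2}\alpha^i\beta^j$. This is the second formula.
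\end{proof}

\section{Calabi--Yau generators for the integral $SU$-bordism ring}

We need Calabi--Yau manifolds generating the ring~\eqref{A}. To recognise them we use Chern numbers formed from squares of even Chern classes; compare Conner and Landweber~\cite{cl}.

Let $R(M)\subset H^*(M;\Z_2)$ be the subring generated by the Chern classes of all complex vector bundles over $M$. Let $\overline R(M)$ be its quotient by the ideal generated by all classes $c_{2i+1}(\xi)$.

\begin{lemma}
If $M$ is stably complex and $c_1(M)\equiv0\pmod2$, then $q_M(b)=\int_Mb^2$ is a well-defined additive map $\overline R(M)\to\Z_2$.
\end{lemma}
\begin{proof}
Since $Sq^1$ vanishes on $R(M)$, the operation $\delta=Sq^2$ is a derivation of $R(M)$ with $\delta^2=0$. By Wu's formulae, $\int_M\delta b=\int_Mc_1(M)b=0$ and $c_{2i+1}(\xi)=\delta c_{2i}(\xi)+c_1(\xi)c_{2i}(\xi)$. So every element of the ideal is a sum of terms $c_1(\xi)b$ and $(\delta a)b$. The squares of these terms are $\delta(c_1(\xi)b^2)$ and $\delta(a\,\delta a\,b^2)$.
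\end{proof}

Write formally $1+c_2(\xi)+c_4(\xi)+\cdots=\prod_i(1+u_i)$, and define
\[
 \Psi(\xi)=\prod_i(1+t_1u_i+t_2u_i^2+\cdots)\in\overline R(M)[t_1,t_2,\ldots],
 \qquad P_k(\xi)=\sum_iu_i^k.
\]
With values in $\overline R(M)$, the class $\Psi$ is multiplicative and $P_k$ is additive. For $M$ with even $c_1$, apply $q_M$ to each coefficient of $\Psi(\cT M)$ to obtain a polynomial
\[
 \psi(M)\in\Z_2[t_1,t_2,\ldots].
\]
It is homogeneous if we put $\deg t_k=8k$, and the coefficient of $t_k$ in it is $q_M(P_k(\cT M))$. The map $\psi$ is a ring homomorphism on $S$. If $N\subset A$ is dual to $c_1(A)$ and $b\in R(A)$, then $q_N(b)=\int_Ac_1(A)b^2=\int_ASq^2(b^2)=0$. Hence $\psi$ factors through~$\mathcal A$.

For a line bundle $L$ and bundles $\xi,\eta$ of rank two we have
\begin{equation}\label{rules}
 c(L)=1,\quad c(\xi\otimes L)=c(\xi),\quad
 c(\xi\otimes\eta)=\bigl(1+c_2(\xi)+c_2(\eta)\bigr)^2
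\end{equation}
in $\overline R(M)$, as one sees by setting the first Chern classes to zero in the universal formulae. In particular, $P_k(\xi)=c_2(\xi)^k$ and $P_k(\xi\otimes\eta)=0$.

\begin{lemma}\label{triple}
Let $Y$ be a smooth projective variety with $-K_Y=2L$, where $L$ is globally generated. Then there is a smooth projective variety $M$ of the same dimension with $K_M=0$ and $\psi(M)=\psi(Y)$.
\end{lemma}
\begin{proof}
Let $M\subset Y\times\CP^2$ be the zero locus of a general section of the globally generated bundle $L\otimes\cT\CP^2$. It is smooth, and $K_M=0$ by adjunction. We have $\cT M=\cT Y+\cT\CP^2-L\otimes\cT\CP^2$ in $K$-theory, so $\Psi(\cT M)$ is the pullback of $\Psi(\cT Y)$ by~\eqref{rules}. The projection $M\to Y$ has degree $c_2(\CP^2)=3$, which is odd.
\end{proof}

\begin{lemma}\label{grass}
The Grassmannian $Y=\Gr(2,4l+2)$, of dimension $8l$, satisfies the hypothesis of Lemma~\ref{triple}, and $\psi(Y)=(t_l+\text{decomposables})^2$.
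\end{lemma}
\begin{proof}
Let $E$ be the dual tautological bundle and $u=c_2(E)$. Then $\cT Y=(4l+2)E-E^*\otimes E$ and $-K_Y=(4l+2)\det E$. Since $\int_Yu^{4l}=1$, formula~\eqref{rules} shows that $\psi(Y)$ is the coefficient of $u^{2l}$ in $(1+t_1u+t_2u^2+\cdots)^{4l+2}$. This is the square of the coefficient of $u^l$ in $(1+t_1u+t_2u^2+\cdots)^{2l+1}$.
\end{proof}

The next family provides the classes on which $\psi$ is indecomposable.

\begin{construction}\label{quot}
Let $k=i+j$ with $i,j\ge1$. The variety
\[
 B=\Gr(2,2i+3)\times\Gr(2,2j+2)
\]
has dimension $4k+2$ and parametrises pairs of lines $\ell_1\subset\CP^{2i+2}$, $\ell_2\subset\CP^{2j+1}$. Let $E_1,E_2$ be the bundles with fibres $H^0(\ell_1,\cO(1))$ and $H^0(\ell_2,\cO(1))$. Let $Q\to B$ be the relative Quot scheme of exact sequences
\[
 0\to\mathcal K\to E_2\otimes\cO_{\ell_1}\to\mathcal F\to0
\]
in which $\mathcal F$ is a torsion sheaf of length two on $\ell_1$. We use the same letters for the universal sheaves, and write $p$ for the projection of the universal line $\ell_1$ to~$Q$. As $\mathcal K$ is locally free, $Q$ is smooth and projective of dimension $4k+6$, with $\cT_{Q/B}=p_*(\mathcal K^*\otimes\mathcal F)$.

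The sheaves $F_r=p_*\mathcal F(r)$ are bundles of rank two on $Q$. On each line, $\mathcal K$ is either $\cO(-1)^{\oplus2}$ or $\cO\oplus\cO(-2)$. Hence for $r\ge1$ the bundle $F_r$ is globally generated by the forms of bidegree $(r,1)$ on $\CP^{2i+2}\times\CP^{2j+1}$.

The resolution of the diagonal of the universal line gives an exact sequence
\begin{equation}\label{resol}
 0\to p^*(F_{-1}\otimes\det E_1)(-1)\to p^*F_0\to\mathcal F\to0,
\end{equation}
which stays exact on each line. The determinant of the first map is a nonzero quadratic form on $\ell_1$, defined up to a scalar. Its divisor $\Delta$ is the support of $\mathcal F$ counted with multiplicities. These forms span a line subbundle $\Lambda\subset\Sym^2E_1$. The quotient $G=\Sym^2E_1/\Lambda$ has rank two and is globally generated by the quadratic forms on $\CP^{2i+2}$.

Define $Y_{i,j}\subset Q$ as the zero locus of a general section of $G\oplus F_1\oplus F_2$. It is smooth of dimension~$4k$.
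\end{construction}

\begin{lemma}\label{quotnumber}
The variety $Y=Y_{i,j}$ satisfies the hypothesis of Lemma~\ref{triple}, and $\psi(Y)=\binom ki\,t_k+\text{decomposables}$.
\end{lemma}
\begin{proof}
Put $e_r=\det E_r$ and $f_r=\det F_r$ in $\operatorname{Pic}Q$. The Euler sequence on $\ell_1$ gives exact sequences
\[
 0\to F_{r-1}\otimes\det E_1\to F_r\otimes E_1\to F_{r+1}\to0.
\]
Thus $f_{r-1}+f_{r+1}=2f_r$, so $f_r=f_0+rh$ for some~$h$. From~\eqref{resol} we get $\Lambda=2e_1-h$, hence $\det G=e_1+h$, and also
\begin{equation}\label{TQ}
 \cT_{Q/B}=E_2^*\otimes F_0-F_0^*\otimes F_0+(F_{-1}\otimes\det E_1)^*\otimes F_1
\end{equation}
in $K$-theory. The determinant of~\eqref{TQ} is $2f_0+4h-4e_1-2e_2$, that of $G\oplus F_1\oplus F_2$ is $2f_0+4h+e_1$, and $-K_B=(2i+3)e_1+(2j+2)e_2$. Therefore
\[
 -K_Y=2\bigl((i-1)e_1+je_2\bigr),
\]
which proves the first assertion.

By~\eqref{rules}, the class $P_k$ vanishes on~\eqref{TQ} and on $G=E_1\otimes E_1-\det E_1-\Lambda$, while $P_k(\cT B)=c_2(E_1)^k$. We have $c_2(E_1)^{2k}=0$, because the first Grassmannian has dimension $4i+2<4k$. Hence
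\begin{equation}\label{qP}
 q_Y(P_k(\cT Y))=\int_Y\bigl(c_2(F_1)^{2k}+c_2(F_2)^{2k}\bigr)=J_{2k+1,1}+J_{1,2k+1}
\end{equation}
modulo $2$, where $J_{r,s}=\int_Qc_2(G)c_2(F_1)^rc_2(F_2)^s$ for $r+s=2k+2$.

By global generation, $J_{r,s}$ is the number of common zeros on $Q$ of the sections defined by a general quadratic form, $r$ general forms of bidegree $(1,1)$ and $s$ general forms of bidegree $(2,1)$. In $\CP^{2i+2}\times\CP^{2j+1}$ these forms cut out a reduced set $\Gamma$ of $2d$ points, where $d$ is the coefficient of $x^{2i+1}y^{2j+1}$ in $(x+y)^r(2x+y)^s$. Both projections are injective on~$\Gamma$. Indeed, in the product of the quadric with $\CP^{2j+1}$, the pairs of distinct points with a common projection form a variety of dimension less than $2(r+s)$, and such a pair imposes two independent conditions on each of the $r+s$ forms.

Consider a point of $Q$ at which all the sections vanish. If $\mathcal F=E_2\otimes\cO_x$ for a point $x\in\ell_1$, then $x\times\ell_2\subset\Gamma$, which is impossible. Otherwise $\mathcal F$ is an invertible sheaf on $\Delta$, and the surjection onto $\mathcal F$ is the same as a map $\Delta\to\ell_2$. The sections vanish precisely when the graph of this map is a subscheme of~$\Gamma$. The graph is then a pair of distinct points of $\Gamma$. Conversely, such a pair determines $\ell_1$, $\ell_2$ and the quotient~$\mathcal F$. Thus $J_{r,s}=\binom{2d}2\equiv d\pmod 2$.

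For $(r,s)=(2k+1,1)$ we have $d\equiv\binom{2k+1}{2i+1}\equiv\binom ki$. For $(r,s)=(1,2k+1)$ the number $d$ is even, since $i\ge1$. Substituting in~\eqref{qP} finishes the proof.
\end{proof}

We now define projective Calabi--Yau manifolds $M_k$ of dimension $4k$. Let $M_1$ be the Hilbert scheme of two points on a projective $K3$-surface. For $k\ge2$, apply Lemma~\ref{triple} to $\Gr(2,2k+2)$ if $k$ is a power of~$2$, and otherwise to some $Y_{i,k-i}$ with $\binom ki$ odd.

\begin{theorem}\label{integral}
For every $n$, the group $\OSU_{2n}$ is generated by $\cC_n$. More precisely, the ring $\bigoplus_n\OSU_{2n}$ is generated by an elliptic curve, the manifolds $M_k$ with $k\ge1$, and the anticanonical hypersurfaces in products of Milnor hypersurfaces.
\end{theorem}
\begin{proof}
The Milnor hypersurfaces, of bidegree $(1,1)$ in $\CP^a\times\CP^b$, generate the ring $\OU$, see~\cite{ston}. Their products have very ample anticanonical bundles. So the anticanonical hypersurfaces in these products span $\partial\OU$.

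Next we show that the $M_k$ generate $\mathcal A$. If $l$ is not a power of $2$, put $\tau_l=\psi(M_l)$. If $l=1,2,4,\ldots$, define $\tau_l$ by $\tau_l^2=\psi(M_{2l})$. By Lemmas~\ref{grass} and~\ref{quotnumber}, $\tau_l=t_l$ modulo decomposables for all $l$. Hence the elements $\psi(M_k)$, $k\ge2$, are algebraically independent.

The fourfold $M_1$ has $c_2^2=828$ and Todd genus $3$, see~\cite{egl}. The first number is even, so $\psi(M_1)=0$. The second is odd, so $M_1\ne0$ in $\mathcal A$; indeed, for any stably complex manifold $A^{10}$,
\[
 \Td(\partial A)=\int_A(1-e^{-c_1(A)})\operatorname{td}(\cT A)=2\Td(A).
\]
Suppose that the $M_k$, $k\ge1$, satisfy a nontrivial polynomial relation in $\mathcal A$. As $\mathcal A$ is a domain, we may assume that the polynomial is not divisible by the first variable. Applying $\psi$ then gives a nontrivial relation among the $\psi(M_k)$, $k\ge2$, a contradiction. So the $M_k$ are algebraically independent in $\mathcal A$. By~\eqref{A} and a count of dimensions in each degree, they generate it.

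The subring generated by our manifolds therefore maps onto $S$. By Theorem~\ref{structure}~(a) it contains the torsion-free groups $\OSU_{8k}$. An elliptic curve with its invariant $1$-form represents $\theta^2$, so the subring also contains all the even-dimensional torsion.
\end{proof}

\section{Bordism classes containing Calabi--Yau manifolds}

Theorem~\ref{integral} expresses each class as a difference of two Calabi--Yau manifolds. To remove the negative term we adapt Milnor's argument for algebraic varieties \cite[p.~130]{ston}, which requires $s$-numbers of both signs.

\begin{lemma}\label{signs}
For $n\ge3$ there are $X^+,X^-\in\cC_n$ with $s_n(X^+)>0>s_n(X^-)$.
\end{lemma}
\begin{proof}
A hypersurface $X^-$ of degree $n+2$ in $\CP^{n+1}$ has $s_n=(n+2)^2-(n+2)^{n+1}<0$.

For $X^+$ we use the construction of Borcea and Voisin~\cite{borc,vois}, in the form given by Cynk and Hulek~\cite{ch}. Let $X_1$ be the double cover of $\CP^{n-2}$ branched along a smooth hypersurface of degree $2n-2$. The covering involution fixes a divisor $\alpha$ with $\int_{X_1}\alpha^{n-2}=2(n-1)^{n-2}$. Let $X_2$ be the Kummer surface of a product of two elliptic curves. The involution induced by $(-1,1)$ fixes a divisor $\beta$ consisting of eight disjoint rational curves, so $\int_{X_2}\beta^2=-16$. Thus $\rho=\int_A\alpha^{n-2}\beta^2<0$ on $A=X_1\times X_2$.

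Both involutions negate the volume forms. Hence the product involution preserves the volume form of $A$, and its fixed locus is $\alpha\cap\beta$. Let $\widetilde A$ be the blow-up of this locus, and $X^+$ its quotient by the involution. Then $X^+$ is smooth and projective, and the volume form descends to a nowhere vanishing form on it. The double cover $\widetilde A\to X^+$ is ramified along $e$, so $\cT X^+$ pulls back to $\cT\widetilde A+\cO(2e)-\cO(e)$. Lemma~\ref{blowup} gives
\begin{align*}
 2s_n(X^+)&=\int_{\widetilde A}\bigl((2e)^n+(\alpha-e)^n+(\beta-e)^n\bigr)\\
 &=-\rho\Bigl(2^n-\binom{n-1}2-(-1)^n(n-1)\Bigr)>0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{ideal}
Let $n$ be even. A class $a\in\OSU_{2n}$ whose Pontryagin numbers vanish is a sum of products of two classes of odd complex dimension.
\end{lemma}
\begin{proof}
Since $\OSU_{2n}=S_{2n}$, we can work in $\cW$. In this proof `odd' refers to complex dimension. The ideal $\mathcal J=(x_3,x_5,\ldots)$ is preserved by $\partial$. On $\cW/\mathcal J=\Z[x_1,x_4,x_6,\ldots]$ the operator $\partial$ is linear over $\Z[x_1^2,x_4,x_6,\ldots]$, and $\partial x_1=2$. So $\partial$ is injective on the odd part of $\cW/\mathcal J$, and $H(\cW/\mathcal J)=\Z_2[x_1^2,x_4,x_6,\ldots]$.

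The cycles $x_1^2$ and $x_{2k}^2-x_1x_{2k-1}x_{2k}$, $k\ge2$, have algebraically independent images in $H(\cW/\mathcal J)$. Comparing their degrees with Theorem~\ref{structure}~(c), we see that $H(\cW)\to H(\cW/\mathcal J)$ is injective.

The number $s_{2k}$ is a Pontryagin number, so the $y_{2k}$ are polynomial generators of $\varOmega^{SO}\otimes\Q$. Hence a nonzero multiple of $a$ lies in the ideal generated by the odd elements of $S$. These elements are cycles, so they belong to $\mathcal J$. As $\cW/\mathcal J$ is torsion-free, $a\in\mathcal J$. The injectivity on homology now gives $a=\partial b$. The image of $b$ in $\cW/\mathcal J$ is an odd cycle, hence zero. Writing $b=\sum x_{2k-1}b_k$, we obtain $a=\sum x_{2k-1}\,\partial b_k$, and all the factors are odd elements of~$S$.
\end{proof}

The obstruction in the next lemma is a familiar consequence of the Bogomolov--Beauville decomposition~\cite{beau}.

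\begin{lemma}\label{todd}
A connected Calabi--Yau $n$-fold $X$ satisfies $0\le\Td(X)\le2^{n/2}$. If $\Td(X)=0$, then all Pontryagin numbers of $X$ vanish.
\end{lemma}
\begin{proof}
A finite cover of $X$ is a product of tori, simply connected manifolds with holonomy $SU(d)$, and simply connected manifolds with holonomy $Sp(d)$. Their Todd genera are $0$, $1+(-1)^d$ and $d+1$, which gives the bounds. If $\Td(X)=0$, then some factor is a torus or has odd dimension, and such a factor is zero in $\varOmega^{SO}\otimes\Q$.
\end{proof}

\begin{theorem}\label{classes}
Let $a\in\OSU_{2n}$, $n\ge1$.
\begin{itemize}
\item[(a)] If $n$ is odd, then $a$ contains a projective Calabi--Yau manifold.
\item[(b)] If $n=2m$, then $a+k[K3]^m$ contains a projective Calabi--Yau manifold for all sufficiently large~$k$.
\item[(c)] Both $a$ and $-a$ contain Calabi--Yau manifolds if and only if all Pontryagin numbers of $a$ vanish. In that case the manifolds can be chosen projective.
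\end{itemize}
\end{theorem}
\begin{proof}
Put $\kappa_n=[K3]^{n/2}$ for even $n$ and $\kappa_n=0$ for odd $n$. Let $B_n\subset\OSU_{2n}$ be the subgroup of classes $a$ for which both $k\kappa_n+a$ and $k\kappa_n-a$ lie in $\cC_n$ for some $k\ge0$. Statements (a) and (b) amount to $B_n=\OSU_{2n}$. Observe that
\begin{equation}\label{face}
 x,y\in\cC_n,\quad x+y\in B_n\quad\Longrightarrow\quad x\in B_n,
\end{equation}
because $k\kappa_n-x=(k\kappa_n-x-y)+y$. If $B_n$ has finite index, then $\cC_n\subset B_n$ by~\eqref{face}, and so $B_n=\OSU_{2n}$ by Theorem~\ref{integral}. We prove that the index is finite by induction on $n$. This is clear for $n=1,2$.

Let $n\ge3$, and let $a\in B_p$, $b\in B_q$ with $p+q=n$ and $p,q>0$. For large $k$ the class
\[
 (k\kappa_p+a)(k\kappa_q\pm b)+(k\kappa_p-a)(k\kappa_q\mp b)=2k^2\kappa_p\kappa_q\pm2ab
\]
belongs to $\cC_n$. Since $\kappa_p\kappa_q$ is $\kappa_n$ or zero, $2ab\in B_n$. By induction and Theorem~\ref{novikov}, $B_n$ contains a positive multiple of each class with $s_n=0$. In particular, it contains $uX^++vX^-$ for some positive integers $u,v$, where $X^\pm$ are given by Lemma~\ref{signs}. Then $X^+\in B_n$ by~\eqref{face}, so the index is finite.

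If $a$ and $-a$ both contain Calabi--Yau manifolds, then all components of these manifolds have zero Todd genus, and the Pontryagin numbers of $a$ vanish, by Lemma~\ref{todd}. The converse follows from (a) and Lemma~\ref{ideal}.
\end{proof}

Part (a) answers the question of~\cite{llp} (repeated as \cite[Question~12.4]{clp}) in all odd dimensions. By (c), in even dimensions the answer for a given class depends only on its Pontryagin numbers. It was also asked in~\cite{llp} whether $y_n$ and $-y_n$ can both contain Calabi--Yau manifolds. By (c), this happens exactly when $n$ is odd. If generators are taken modulo decomposables, as for the fourfolds in~\cite{clp}, then it happens for every $n\ge3$, by (a) and~(b).

\section{Connected Calabi--Yau polynomial generators}

Connected algebraic generators of $\OU$ were obtained by Johnston~\cite{john}, and toric ones by Wilfong~\cite{wilf} and by Solomadin and Ustinovskiy~\cite{su}, by correcting the $s$-number with blow-ups. For Calabi--Yau manifolds we use flops instead; Totaro~\cite{tota} showed that flops of $SU$-manifolds can change $s_n$ when $n\ge5$. The task is to find one projective Calabi--Yau manifold with $s_n=0$ that has enough independent flops. It will be a resolved fibre product of the kind introduced by Schoen~\cite{scho}. Until Theorem~\ref{connected} we assume that $n\ge5$.

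\begin{construction}\label{pencil}
Let $V'$ be a smooth projective variety with $-K_{V'}$ globally generated. Let $F$ be an effective anticanonical divisor whose support has simple normal crossings, and $D$ a general anticanonical divisor. Blow up the intersection of $D$ with a component of $F$, and replace each of $D$ and $F$ by its pullback minus the exceptional divisor. The new divisors are effective and anticanonical, and their union still has simple normal crossings. The variety $D$ is unchanged, while $F|_D$ decreases. After finitely many steps $D$ and $F$ are disjoint. We obtain a smooth projective variety $V$ with a map
\[
 f\colon V\to\CP^1,\qquad -K_V=f^*\cO(1),\qquad f^*(0)=F,
\]
and the components of $F$ are smooth. A component of the original $F$ on which $K_{V'}$ is trivial misses $D$, so a neighbourhood of it is unchanged.

Apply this to $\CP^1\times(\CP^1)^2$ and the divisor $S_0+S_1+S_2$, where
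\[
 S_0=0\times(\CP^1)^2,\quad S_1=\CP^1\times C,\quad S_2=\infty\times(\CP^1)^2
\]
and $C$ is a smooth curve of bidegree $(2,2)$. Take the components in the order $S_0,S_2,S_1$. The result is a threefold $g\colon W\to\CP^1$ fibred in $K3$-surfaces, with $g^*(0)=S_0+S_1+S_2$. The surfaces $S_0$ and $S_2$ are still disjoint copies of $(\CP^1)^2$, and $S_1$ cuts out on each of them the curve $C$, with $C^2=8$. An exceptional curve of the last blow-up is a section of~$g$.
\end{construction}

\begin{construction}\label{fibre}
Let $f\colon V\to\CP^1$ be as above, with $V$ rational of dimension $n-2$. Composing $f$ with an automorphism of $\CP^1$, we may assume that $0$ is the only common critical value of $f$ and~$g$. Then
\[
 X_0=\{f=g\}\subset V\times W
\]
is a connected anticanonical divisor, smooth outside $F\times(S_0\cup S_2)$.

A \emph{word} is a sequence $\mathbf z=(z_1,\ldots,z_N)$ of components of $F$ with $z_1+\cdots+z_N=F$. Put $\nu_t=z_1+\cdots+z_t$. Let $U$ denote $V\times S_0$ and its successive strict transforms. For $t=1,\ldots,N$, blow up the ambient variety along $z_t\times S_0\subset U$. Each centre is a smooth divisor in $U$, so $U$ is unchanged. Let $X_t$ be the pullback of $X_{t-1}$ minus the exceptional divisor. Inductively, $X_t$ is an effective anticanonical divisor with $X_t|_U=(F-\nu_t)\times S_0$. Then do the same with $S_2$ in place of $S_0$, using a second word $\mathbf z'$ read \emph{backwards}. Denote the resulting divisor by $X(\mathbf z,\mathbf z')$.
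\end{construction}

\begin{lemma}\label{smooth}
The variety $X=X(\mathbf z,\mathbf z')$ is a connected and simply connected projective Calabi--Yau $n$-fold.
\end{lemma}
\begin{proof}
Near a point of $F\times S_0$ the equation of $X_0$ is $uv=\zeta_1\cdots\zeta_N$. Here $\zeta_t$ is a local equation of $z_t$, $u$ is a coordinate on $W$ defining $S_0$, and $v$ is either $1$ or a second coordinate, defining~$S_1$. If $v=1$, then $X_0$ is smooth and each centre is a divisor in it, so the blow-ups do not change it.

Suppose $v$ is a coordinate. Near $U$ the equation of $X_t$ is $u_tv=\zeta_{t+1}\cdots\zeta_N$, where $u_t=u/(\zeta_1\cdots\zeta_t)$. In the other chart of the $t$th blow-up we have $\zeta_t=u_{t-1}\eta$, and $X_t$ is the smooth graph $v=\eta\,\zeta_{t+1}\cdots\zeta_N$. This chart is the complement of $U$, so it misses the later centres. Since $X_N$ does not meet $U$, these charts cover $X_N$. The same applies to $S_2$. Thus $X$ is smooth, and $K_X=0$ by adjunction. The fibres of each map $X_t\to X_{t-1}$ are points or lines, so $X$ is connected.

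The general fibre of $X\to V$ is a $K3$-surface. Every fibre contains a point at which this map is a submersion: over $V\setminus F$ use the section of $g$, and over $F$ use a general point of $S_1$. Under these conditions the sequence $\pi_1(K3)\to\pi_1(X)\to\pi_1(V)$ is exact \cite[Lemma~1.5]{nori}. Both outer groups are trivial.
\end{proof}

From now on $j$ and $l$ denote integers with $j+l=n-2$. Define
\[
 b_j=(j+1)\Bigl(\binom{n-1}{j+2}-(-1)^j\Bigr),\qquad
 \varphi(\nu,z)=\sum_{j=0}^{n-3}b_j\nu^jz^l,
\]
and for a word $\mathbf z$ put $\Phi(\mathbf z)=\sum_t\int_V\varphi(\nu_{t-1},z_t)$.

\begin{lemma}\label{sword}
We have $s_n\bigl(X(\mathbf z,\mathbf z')\bigr)=8\bigl(\Phi(\mathbf z')-\Phi(\mathbf z)\bigr)$.
\end{lemma}
\begin{proof}
We follow the number $I$ of~\eqref{sN} through the blow-ups. Initially $I(V\times W)=0$, because $c_1^3=0$ and both factors have dimension less than~$n$.

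Consider the $t$th blow-up over $S_0$. Write $z=z_t$, let $\epsilon\in H^2(S_0)$ be the class of $C$, and put $x=\nu_{t-1}+\epsilon$. The centre is the transverse intersection of $U$ with the pullback of~$z$. On the centre, these two divisors have classes $-x$ and $z$, and the ambient first Chern class is $c=-\nu_{t-1}=\epsilon-x$. By Lemma~\ref{blowup}, $I$ changes by $-\int_{V\times S_0}zP[0,-x,z]$, where
\[
 P(e)=(c-e)\bigl(e^n+(-x-e)^n+(z-e)^n-(c-e)^n\bigr);
\]
we have omitted terms of degree at most one in $e$, which do not contribute. Substituting $e=0,-x,z$ gives the polynomial identity
\[
 zP[0,-x,z]=\Xi(x+z)-\Xi(x)+\epsilon\,\Theta(x,z),
\]
where
\begin{align*}
 \Xi(x)&=\frac{(\epsilon-x)(-x)^n-(\epsilon-x)^{n+1}+\epsilon^{n+1}}x,\\
 \Theta(x,z)&=z\,\frac{(x+z)^n+(-x)^n-z^n}{x(x+z)}
 =\sum_{i=1}^{n-1}\Bigl(\binom{n-1}i-(-1)^i\Bigr)x^{i-1}z^{n-i}.
\end{align*}
In the sum over $t$, the terms with $\Xi$ telescope to $\Xi(F+\epsilon)-\Xi(\epsilon)$. This is zero, since it has degree $n$ and $F^2=\epsilon^3=0$. We have $\partial\Theta/\partial x=\varphi$, so the coefficient of $\epsilon^2$ in $\epsilon\,\Theta(\nu+\epsilon,z)$ is $\varphi(\nu,z)$. Hence the blow-ups over $S_0$ contribute $-8\Phi(\mathbf z)$.

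It remains to show that reversing a word changes the sign of $\Phi$. Since $\Theta(-x-z,z)=\Theta(x,z)$, we have $\varphi(-\nu-z,z)=-\varphi(\nu,z)$. In the reversed word, the letters before $z_t$ add up to $F-\nu_{t-1}-z_t$. The summand $F$ can be dropped, because $Fz_t=0$ and $z$ divides $\varphi(\nu,z)$.
\end{proof}

Suppose that a word contains consecutive distinct letters $z,w$, and that the sum $\nu$ of the preceding letters restricts to zero on $z\cap w$. Interchanging $z$ and $w$ decreases $\Phi$ by the integral of
\[
 \varphi(\nu,z)+\varphi(\nu+z,w)-\varphi(\nu,w)-\varphi(\nu+w,z).
\]
This polynomial is divisible by $zw$, so we may set $\nu=0$. The decrease equals
\begin{equation}\label{swap}
 \sum_{j=1}^{n-3}d_j\int_{z\cap w}z^{j-1}w^{l-1},\qquad\text{where }d_j:=b_j-b_l.
\end{equation}
We shall isolate the terms of this sum using the toric varieties
\[
 T_0=\mathit{pt},\qquad T_{a+1}=\mathbb P(\cO\oplus K_{T_a}).
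\]
The class $-K_{T_{a+1}}$ is twice the section with normal bundle $-K_{T_a}$, so by induction $\int_{T_a}(-K_{T_a})^a=2^{\binom{a+1}2}$. Assume that
\begin{equation}\label{pair}
 z\cap w\cong T_{j-1}\times T_{l-1},\qquad z|_{z\cap w}=K_{T_{j-1}},\qquad w|_{z\cap w}=K_{T_{l-1}}.
\end{equation}
Then only one term of~\eqref{swap} survives. It equals $(-1)^n\gamma_j$, where
\[
 \gamma_j:=2^{\binom j2+\binom l2}d_j.
\]
The next construction produces many such pairs. It is a version of the triangulation of Nakajima polytopes by Dais, Haase and Ziegler~\cite{dhz}. We identify a ray of a fan with its primitive vector $v$ and write $z_v$ for its divisor.

\begin{construction}\label{tower}
We build smooth projective toric varieties $V_r$, with fans in $\Z^r$, such that $-K_{V_r}$ is globally generated and $\mu(v):=1+x_r(v)\ge0$ for all rays~$v$. Here $x_r$ is the last coordinate. The divisor $\sum\mu(v)z_v$ is then effective and anticanonical. Start with $V_1=\CP^1$.

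Given $V_r$, write $[v,t]=(v,t-1)\in\Z^{r+1}$, so that $\mu([v,t])=t$. Take the $\CP^1$-bundle over $V_r$ with rays $[v,0]$ and $(0,\pm1)$, and let $\Sigma_\pm$ be its two invariant sections. Choose a sequence of rays of $V_r$ in which each $v$ occurs $2\mu(v)$ times. At the $t$th occurrence of $v$, blow up $\Sigma_+\cap z_{[v,t-1]}$; this creates the ray $[v,t]$. The result is~$V_{r+1}$.

Each maximal cone of $V_{r+1}$ lies over a maximal cone $\sigma$ of $V_r$. There is an integral linear function equal to $-1$ on its rays and at least $-1$ on all rays. Namely, take $x_{r+1}$ if the cone contains $(0,-1)$, take $2x_r-x_{r+1}$ if it contains $(0,1)$, and otherwise take the corresponding function for~$\sigma$. Hence $-K_{V_{r+1}}$ is globally generated. Summing the invariant divisors gives
\begin{equation}\label{Ktower}
 -K_{V_{r+1}}=-K_{V_r}+\Sigma_++\Sigma_-.
\end{equation}
At every stage $\Sigma_+\cong V_r$, and its normal bundle is $-K_{V_r}-\nu$, where $\nu$ is the sum of the divisors $z_v$ over the part of the sequence already used.
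\end{construction}

The \emph{star} of a ray $v$ consists of $v$ and its \emph{neighbours}, the other rays $u$ for which $z_u$ meets~$z_v$. Suppose that $K_{V_r}$ is trivial on $z_v$ and that $z_v\cong T_a\times T_b$ as a toric variety. A neighbour is of the first or second \emph{kind} according to whether it corresponds to an invariant divisor of $T_a$ or of~$T_b$. We say that $v$ is \emph{marked, of type $(a,b)$ and height $h\ge0$}, if in addition $\mu\ge h$ on the neighbours of the first kind, and $\mu\ge h+1$ on $v$ and on the neighbours of the second kind.

\begin{lemma}\label{children}
Given marked rays of $V_r$ with pairwise disjoint stars, one can choose $V_{r+1}$ as follows. For each given ray $v$, of type $(a,b)$ and height $h$, and for each nonnegative $t\in\{2h,2h-3,2h-6,\ldots\}$, the ray $[v,t+1]$ is marked of type $(a+1,b)$ and height~$t$. These new rays have pairwise disjoint stars. Furthermore, $z=z_{[v,t]}$ and $w=z_{[v,t+1]}$ meet along $T_a\times T_b$, and restrict to it as $K_{T_a}$ and $K_{T_b}$ respectively.
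\end{lemma}
\begin{proof}
Treat the stars one at a time, and the values of $t$ in increasing order. For each $t$, extend the sequence until $v$ and its neighbours of the first kind have occurred $t$ times, and its neighbours of the second kind $t+1$ times. Then append $v$ twice. By the definition of height, no ray $u$ occurs more than $2\mu(u)$ times. Finally, complete the sequence arbitrarily.

The sum of the divisors of the star restricts to $z_v$ as $-K_{V_r}$, that is, trivially. So just before the two appended terms we have $\nu|_{z_v}=-K_{T_b}$. The first of the two centres is a copy of $z_v$. On it $\Sigma_+$ restricts to $K_{T_b}$, and $z_{[v,t]}$ restricts to $z_v|_{z_v}=K_{T_a}+K_{T_b}$. The exceptional divisor $w$ is therefore $T_{a+1}\times T_b$, and we also obtain the last assertion.

The second blow-up does not change $w$, and separates it from $\Sigma_+$, hence from all later centres. By~\eqref{Ktower}, $K_{V_{r+1}}$ is trivial on~$w$. The neighbours of $[v,t+1]$ of the first kind are $[v,t]$, $[v,t+2]$ and the rays $[u,t]$ with $u$ of the first kind. Those of the second kind are the rays $[u,t+1]$ with $u$ of the second kind. This gives both the height and the disjointness of the stars.
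\end{proof}

We call the new marked rays the \emph{children} of~$v$.

\begin{proposition}\label{realise}
Let $\lambda_j$, for $1\le j<l$, be integers satisfying one of the following conditions:
\begin{itemize}
\item[(a)] one of the $\lambda_j$ is $\pm1$ and the others are zero;
\item[(b)] $n\ge6$ and $|\lambda_j|\le\frac12(2^{l-1}-4)^{j+1}$ for all $j$.
\end{itemize}
Then there is a connected and simply connected projective Calabi--Yau $n$-fold $X$ with $s_n(X)=8\sum_j\lambda_j\gamma_j$.
\end{proposition}
\begin{proof}
Suppose that Lemma~\ref{children} has produced marked rays of $V_{n-2}$ with disjoint stars. Let $H_j$ be the sum of the heights of those of type $(j,l-1)$. We first show that any $\lambda_j$ with $|\lambda_j|\le H_j$ can be realised.

Apply Construction~\ref{pencil} to $V_{n-2}$ and $\sum\mu(v)z_v$. A marked ray of type $(j,l-1)$ and height $h\ge1$ comes with a pair $z,w$ satisfying~\eqref{pair}, and a neighbourhood of its divisor $w$ is unchanged in~$V$. All divisors of its star have multiplicity at least $h$ in~$F$. Form a block which lists these divisors once each, beginning with $z,w$. Take $h$ copies of this block, do the same for all the marked rays, and complete the concatenation to a word. The sum of the letters of any block restricts to zero on the divisor of every marked ray. So the initial pairs of the blocks can be interchanged independently, and each interchange of type $(j,l-1)$ decreases $\Phi$ by $(-1)^n\gamma_j$. Start with two copies $\mathbf z,\mathbf z'$ of this word, and for each $j$ make $|\lambda_j|$ interchanges in one or the other, according to the required sign. Lemmas~\ref{smooth} and~\ref{sword} then give~$X$.

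It remains to make $H_j$ large. The ray $1$ of $V_1$ is marked of type $(0,0)$ and height~$1$. Passing repeatedly to the highest child gives a ray of $V_l$ of type $(l-1,0)$ and height $2^{l-1}$. For $l\ge3$ its parent also has a child of height $2^{l-1}-3$. By definition, a ray of type $(l-1,0)$ and height $h+1$ is also a ray of type $(0,l-1)$ and height~$h$. Regarded in this way, its descendants in $V_{n-2}=V_{l+j}$ have type $(j,l-1)$.

In case (a), apply this change of type to the highest child, with $h=2^{l-1}-1$. This gives $H_j\ge1$. In case (b), apply it to the second child, with $h=2^{l-1}-4$, for each $l$ concerned. All the stars remain disjoint. Let $N_s(h)$ be the sum of the heights in the $s$th generation of descendants of a ray of height~$h$. We have $N_0(h)=h$ and
\[
 \sum_{t=2h,2h-3,\ldots\ge0}t^s\ge\frac13\int_0^{2h}t^s\,dt=\frac{2^{s+1}}{3(s+1)}h^{s+1}.
\]
By induction, $N_s(h)\ge h^{s+1}\prod_{i=1}^s\frac{2^{i+1}}{3(i+1)}$. The first two factors are $\frac23$ and $\frac89$, and the others exceed~$1$. Hence $H_j=N_j(h)\ge\frac12h^{j+1}$.
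\end{proof}

The rest of the argument is arithmetical. Expanding the binomial coefficients in $d_j=b_j-b_l$, we get
\begin{equation}\label{dj}
 d_j=\binom{n-2}j\frac{n(n-1)(l-j)}{(j+2)(l+2)}-(-1)^j(j+1)+(-1)^l(l+1).
\end{equation}

\begin{lemma}\label{gcd}
For $n\ge10$, the odd part $q$ of $\gcd_{1\le j<l}d_j$ divides $m_nm_{n-1}$.
\end{lemma}
\begin{proof}
As $d_l=-d_j$, the number $q$ divides $d_j$ for all $1\le j\le n-3$. Put $N=n$, $j'=j-1$ for odd $n$, and $N=n+1$, $j'=j$ for even~$n$. Define
\[
 \beta_i=\binom{N-1}i-(-1)^i=\sum_{r=1}^i(-1)^{i-r}\binom Nr.
\]
Then
\begin{equation}\label{dbeta}
 d_j=(j+1)\beta_{j+2}-(l+1)\beta_{j'}.
\end{equation}
For odd $n$ this is the definition of $d_j$. For even $n$ it follows from Pascal's rule and the identity $(j+1)\binom{n-1}{j+1}=(l+1)\binom{n-1}{l+1}$. We first show that $q$ divides~$N$. There are two cases.

\smallskip\noindent\textbf{I.} $n$ is odd. By~\eqref{dj}, we have $3d_1=nA_1$, $8d_2=nA_2$ and $30d_3=nA_3$, where
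\begin{gather*}
 A_1=n^2-6n+11,\qquad A_2=(n-1)(n-3)(n-6)-8,\\
 A_3=(n-1)(n-2)(n-4)(n-8)+30.
\end{gather*}
Now $(n-4)A_1-A_2=2(4n-9)$ and $16A_1=(4n-9)(4n-15)+41$. So an odd prime dividing $A_1$ and $A_2$ must be $41$, and then $n\equiv-8$ and $A_3\equiv8\pmod{41}$. Thus $A_1,A_2,A_3$ have no common odd prime factor, and $q\mid n$.

\smallskip\noindent\textbf{II.} $n$ is even. By~\eqref{dj}, we have $3d_1=NA_1$ and $8d_2=NA_2$, where
\[
 A_1=(n-3)(n-4),\qquad A_2=(n-6)(n^2-5n+8).
\]
The polynomial $A_2$ takes the values $-6$ and $-8$ at $3$ and~$4$. So the only possible common odd prime factor is $3$, and it requires $3\mid n$. But in that case $3\nmid q$. Indeed, $3\mid d_1$ would force $n\equiv3\pmod9$, and then $3$ divides $\binom n4$ and $\binom n6$, so that $d_4\equiv n-10\not\equiv0\pmod3$ by~\eqref{dbeta}. Hence $q\mid N$.

\smallskip
Now let $p^s$ be a prime power dividing $q$. Suppose that $p^s\nmid\binom Ni$ for some $0<i<N$, and take the least such $i$; then $i\le N/2$. Since $i\binom Ni=N\binom{N-1}{i-1}$, we have $p\mid i$, and in particular $i\ge3$. Formula~\eqref{dbeta} gives $d_{i-2}\equiv(i-1)\binom Ni\not\equiv0\pmod{p^s}$, a contradiction. Therefore $q$ divides $m_{N-1}$.
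\end{proof}

\begin{lemma}\label{bezout}
For $n\ge10$, we have $\gcd_{1\le j<l}\gamma_j=\sum_j\lambda_j\gamma_j$ for some integers $\lambda_j$ with $|\lambda_j|\le\frac12(2^{l-1}-4)^{j+1}$.
\end{lemma}
\begin{proof}
Let $1\le j<l$, so that $l\ge5$. The first term of~\eqref{dj} is at least $n(n-2)/(j+2)>n$, and $b_l\ge0$. Hence
\begin{equation}\label{dbound}
 0<d_j\le b_j\le(j+2)\binom{n-1}{j+2}\le\frac{n^{j+2}}{(j+1)!}.
\end{equation}
Put $\Gamma_j=\gcd(\gamma_1,\ldots,\gamma_j)$ and $a_j=\binom j2+\binom l2$. Then $a_{j-1}-a_j=l-j+1>0$, so $2^{a_j}$ divides $\Gamma_j$. Start with any expression of the gcd as $\sum\lambda_j\gamma_j$. The number $(\Gamma_{j-1}/\Gamma_j)\gamma_j$ is an integral combination of $\gamma_1,\ldots,\gamma_{j-1}$. Working downwards from the largest $j$, we can therefore arrange that $2|\lambda_j|\le\Gamma_{j-1}/\Gamma_j$ for all $j\ge2$. Then
\[
 2|\lambda_j|\le2^{-a_j}\gamma_{j-1}=2^{l-j+1}d_{j-1}\le\frac{2^{l-j+1}}{j!}\,n^{j+1}.
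\]
Write $h=2^{l-1}-4$. For $j=2$ we have $n=l+4$ and $l\ge6$, while for $j\ge3$ we have $n\le2l+1\le h$. So the required bounds for $j\ge2$ follow from
\[
 2^{l-2}\le\Bigl(\frac h{l+4}\Bigr)^3\quad(l\ge6),\qquad
 \frac{2^{l-2}}6\le\Bigl(\frac h{2l+1}\Bigr)^4\quad(l\ge5).
\]
These inequalities hold for the first values of $l$, and their right-hand sides more than double when $l$ increases by one.

Finally, $2|\lambda_j|\gamma_j\le\gamma_1\gamma_j/2^{a_j}=\gamma_1d_j$ for $j\ge2$. By~\eqref{dbound},
\[
 |\lambda_1|\le1+\frac12\sum_{2\le j<l}d_j\le n\,2^{n-3}\le\frac12(2^{n-4}-4)^2.
\]
The last inequality reads $1280\le1800$ for $n=10$, and follows by induction for larger~$n$.
\end{proof}

\begin{theorem}\label{connected}
There are connected and simply connected projective Calabi--Yau manifolds $X_n$, one in each complex dimension $n\ge2$, such that
\[
 \OSU[{\textstyle\frac12}]=\Z[{\textstyle\frac12}]\bigl[\,[X_n]\colon n\ge2\,\bigr].
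\]
\end{theorem}
\begin{proof}
By Theorem~\ref{novikov}, the odd part of $m_nm_{n-1}$ divides the $s$-number of every $SU$-manifold of real dimension $2n$. It therefore suffices to find $X_n$ such that $s_n(X_n)$ is nonzero and its odd part divides $m_nm_{n-1}$.

For $n\ge10$, combine Proposition~\ref{realise} with Lemmas~\ref{gcd} and~\ref{bezout}. For $5\le n\le9$, apply Proposition~\ref{realise} to the following combinations, computed from~\eqref{dj}:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l}
 n&m_nm_{n-1}&\text{values of }d_j&\sum\lambda_j\gamma_j\\ \hline
 5&5&d_1=10&\gamma_1=2^2\cdot5\\
 6&7&d_1=14&\gamma_1=2^4\cdot7\\
 7&14&d_2=14&\gamma_2=2^5\cdot7\\
 8&6&d_1=60,\ d_2=72&\gamma_1-4\gamma_2=2^{13}\cdot3\\
 9&3&d_2=153,\ d_3=93&20\gamma_3-3\gamma_2=2^{12}\cdot3
\end{array}
\]
For $n=2,3,4$ we have $m_nm_{n-1}=6,6,10$. Take the hypersurfaces $N_{(1,1,1)}$, $N_{(1,1,1,1)}$ and $N_{(1,1,3)}$ of~\cite{llp}. They are connected and simply connected by the Lefschetz theorem, and by~\eqref{sN} their $s$-numbers are $-2^4\cdot3$, $-2^7\cdot3$ and $-2^{10}\cdot5$.
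\end{proof}

\section{Low dimensional examples and remaining questions}

\begin{example}
In dimension $4$, Lemma~\ref{todd} and the equality $\Td=\frac1{720}(3c_2^2-c_4)$ show that a nonzero class containing a Calabi--Yau manifold satisfies $3c_2^2>c_4$; here the Pontryagin numbers determine the class. So the summand $k[K3]^m$ in Theorem~\ref{classes}~(b) cannot be omitted. All hypersurfaces of Construction~\ref{antican} in this dimension have even Todd genus. They span a subgroup of index two in $\OSU_8$, and $M_1$ represents the other coset.
\end{example}

\begin{example}
The eightfold $M_2$ is the zero locus of a section of $\cO(3)\otimes\cT\CP^2$ on $\Gr(2,6)\times\CP^2$. For an eightfold $M$ with even $c_1$, the Euler characteristic is congruent modulo $2$ to $q_M$ of the middle Wu class, so its parity is determined by $\psi(M)$. Since $\chi(\Gr(2,6))=15$, the Calabi--Yau manifold $M_2$ has odd Euler characteristic. Every eightfold obtained from Construction~\ref{antican} has even Euler characteristic.
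\end{example}

We have not determined the least admissible $k$ in Theorem~\ref{classes}~(b). This problem is tied to the open question of whether Calabi--Yau manifolds of a given dimension have finitely many topological types.

\begin{proposition}
For even $n$, the monoid of classes of Calabi--Yau $n$-folds in $\OSU_{2n}$ is finitely generated if and only if the Pontryagin numbers of connected Calabi--Yau $n$-folds take finitely many values.
\end{proposition}
\begin{proof}
By Theorem~\ref{classes}~(c), the monoid contains the finitely generated group of classes with zero Pontryagin numbers. So it is finitely generated if and only if its image in $\varOmega^{SO}\otimes\Q$ is. The image is generated by the connected manifolds, which gives one implication. By Lemma~\ref{todd}, the Todd genus is a positive integer on each nonzero element of the image. If the image is finitely generated, it thus has finitely many elements with $\Td\le2^{n/2}$, and these include all the connected manifolds.
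\end{proof}

For $n\ge3$, Theorem~\ref{classes} shows that every value of $s_n$ on $\OSU_{2n}$, in particular the least positive one, is attained by a possibly disconnected Calabi--Yau manifold. Theorem~\ref{connected} attains that least value by a connected manifold only up to sign and a power of~$2$.

\begin{question}
Is the least positive value of $s_n$ on $\OSU_{2n}$ attained by a connected Calabi--Yau manifold for every $n\ge5$?
\end{question}

\end{document}
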